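\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{propo}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\B{\mathbb{B}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\X{\mathbb{X}}
\def\d{\mathrm{d}}
\def\eps{\varepsilon}
\def\cE{\mathcal{E}}
\def\cG{\mathcal{G}}
\def\cL{\mathcal{L}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\DeclareMathOperator{\dv}{div}

\title{\textbf{The optimal range for heat kernel estimates\\ of stable-driven SDEs with Besov drift}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the formal SDE $\d X_t=b(t,X_t)\d t+\d Z_t$ in $\R^d$, where $b\in L^r([0,T],\B^\beta_{p,q})$, $\beta<0$, and $Z$ is a symmetric $\alpha$-stable process, $\alpha\in(1,2)$, with spectral density bounded above and below. We prove that the transition density is comparable to that of $Z$, with constants depending on $b$ only through its norm, if and only if
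\[
\beta>1-\alpha+\tfrac dp+\tfrac\alpha r\qquad\text{and}\qquad\Big(\beta>\tfrac{1-\alpha}2,\quad\text{or}\quad\beta=\tfrac{1-\alpha}2\text{ and }q\le2\Big).
\]
The known sufficient condition was $2\beta>1-\alpha+\frac dp+\frac\alpha r$. In the whole range we also obtain well-posedness of the martingale problem, gradient estimates, and H\"older estimates in the forward variable with the optimal exponent. The proof combines a weighted product estimate with an iteration over dyadic time scales. Outside the range, we construct smooth drifts of arbitrarily small norm for which the upper and the lower bound both fail.
\end{abstract}

\paragraph{Keywords} Heat kernel estimates, distributional drift, stable SDEs, Besov spaces.
\paragraph{Classification (MSC 2020)} 35K08, 60H10, 60G52, 60H50.

\section{Introduction and notations}

We fix $d\ge1$, $\alpha\in(1,2)$ and $T>0$.

\subsection{Scope}

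We are interested in the transition density of the formal SDE
\begin{equation}\label{sde}
\d X_t=b(t,X_t)\d t+\d Z_t,\qquad b\in\cE:=L^r([0,T],\B^\beta_{p,q}(\R^d,\R^d)),
\end{equation}
where $\beta<0$, $p,q,r\in[1,\infty]$, and $Z$ is a symmetric $\alpha$-stable process. Two numbers govern the problem:
\begin{equation}
\delta:=\alpha-1+\beta-\frac dp-\frac\alpha r,\qquad \eta:=\alpha-1+2\beta .
\end{equation}
The first measures subcriticality: zooming in to time scale $\tau$ multiplies the size of the drift by $\tau^{\delta/\alpha}$. The second is the sum of the regularity $\beta$ of the drift and the expected regularity $\alpha-1+\beta$ of the gradient of solutions to the Kolmogorov equation. The case $\eta>0$ is called the Young regime.

When the drift is a function, two-sided bounds are known in the Kato class \cite{BJ07}. See \cite{FJM24} for subcritical time-dependent Lebesgue drifts, and \cite{KSS19} for a critical drift which destroys the standard bounds. For $\beta<0$, Chaudru de Raynal and Menozzi \cite{CdRM22} solved the martingale problem under the condition
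\begin{equation}\label{GR}\tag{GR}
\eta>\frac dp+\frac\alpha r,\qquad\text{that is,}\qquad\delta>-\beta .
\end{equation}
Under \eqref{GR}, Fitoussi \cite{Fit23} proved two-sided heat kernel bounds, gradient bounds, and H\"older estimates in the forward variable of any order less than $(\delta-\beta)/2$. This is the result we improve. Condition \eqref{GR} is still the standing assumption for Besov drifts in the recent papers \cite{FIM25,JM26}.

For Brownian noise, it is known that the constraints on $\delta$ and $\eta$ can be separated \cite{FIR17,ZZ17,HZ23}. Zhang and Zhao \cite{ZZ17} obtained Gaussian bounds for autonomous drifts in $H^\beta_p$ with $\beta\ge-1/2$ and $p>d/(1+\beta)$. Hao and Zhang \cite{HZ23} treated time-dependent subcritical drifts and reached $\beta=-1/2$ with $q=1$. Both works rely on Zvonkin's transformation. Heat kernel and gradient bounds for $p=r=\infty$ are in \cite{PvZ22,MP26}. Beyond the Young regime, existing theories use extra structure of the drift, as in \cite{KP22}, and Kremp and Perkowski \cite{KP23} gave a counterexample to uniqueness in law for canonical weak solutions.

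Our goal is to find all parameters for which the heat kernel bounds of \cite{Fit23} hold. We call $(\beta,p,q,r)$, or the space $\cE$, \emph{admissible} if
\begin{equation}\label{A}\tag{A}
\delta>0\qquad\text{and}\qquad\big(\eta>0,\quad\text{or}\quad\eta=0\text{ and }q\le2\big).
\end{equation}
We prove that \eqref{A} is necessary and sufficient, and that the optimal H\"older exponent is $\delta$. To compare with \eqref{GR}, let $r=\infty$ and $\beta\downarrow\frac{1-\alpha}2$. Then \eqref{GR} forces $p\to\infty$, whereas \eqref{A} allows every $p>\frac{2d}{\alpha-1}$.

Section \ref{sec-main} states the results and Section \ref{sec-tech} collects the analytic tools. Section \ref{sec-smooth} proves uniform estimates for smooth drifts, and Section \ref{sec-limit} passes to the limit. Section \ref{sec-counter} contains the counterexamples. The lemmas of Section \ref{sec-tech} are proved in Section \ref{sec-proofs}.

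\subsection{The noise and its density}

The L\'evy measure of $Z$ is $\nu(\d z)=\kappa(z/|z|)|z|^{-d-\alpha}\d z$, where $\kappa$ is even, measurable, and bounded above and below by positive constants. The generator $\cL$ of $Z$ has symbol $-\psi$, where
\[
\psi(\xi)=\int(1-\cos\xi\cdot z)\,\nu(\d z)=c_\alpha\int_{\mathbb S^{d-1}}|\xi\cdot z|^\alpha\kappa(z)\,\d z .
\]
Let $g_t$ be the density of $Z_t$, let $P_tf=g_t*f$, and set
\[
\bar g_t(z):=t^{-d/\alpha}\big(1+t^{-1/\alpha}|z|\big)^{-d-\alpha}.
\]
By \cite[Theorem 1.5]{Wa07}, $g_t\asymp\bar g_t$ uniformly in $t>0$. Hence $\bar g_s*\bar g_t\asymp\bar g_{s+t}$. Also $\bar g_s\asymp\bar g_t$ whenever $s\asymp t$.

\subsection{Notations and definitions}

Let $\Theta=(d,\alpha,\nu,T,\beta,p,q,r)$. Constants implied by $\lesssim$ and $\asymp$ depend only on $\Theta$, unless we say otherwise. We write $C_b^\infty$ for smooth functions that are bounded together with all their derivatives.

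Fix a smooth radial function $\varphi$, equal to $1$ on $\{|\xi|\le1\}$ and supported in $\{|\xi|\le2\}$. Put $S_j=\varphi(2^{-j}D)$ for $j\ge0$, $S_j=0$ for $j<0$, and $\Delta_j=S_j-S_{j-1}$. We use the norms (see \cite{BCD11})
\[
\|f\|_{\B^\beta_{p,q}}=\big\|(2^{j\beta}\|\Delta_jf\|_{L^p})_{j\ge0}\big\|_{\ell^q},\qquad \|b\|_\cE=\big\|\,\|b(t)\|_{\B^\beta_{p,q}}\big\|_{L^r([0,T])}.
\]

A measurable drift is \emph{regular} if it is smooth in space and $\int_0^T\|\nabla^nb(t)\|_\infty\d t<\infty$ for all $n\ge0$. In that case \eqref{sde} is a classical SDE. For $b\in\cE$, the drifts $S_mb$ are regular by Bernstein's inequality.

\begin{definition}\label{def-cauchy}
Let $f\in C_b^\infty([0,T]\times\R^d)$ and $\phi\in C_b^\infty(\R^d)$. The solution of the Cauchy problem
\begin{equation}\label{pde}
(\partial_t+\cL+b\cdot\nabla)U=f,\qquad U(T)=\phi,
\end{equation}
is the uniform limit, when it exists, of the solutions with $b$ replaced by $S_mb$.
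\end{definition}

Under \eqref{A} the limit exists and is a mild solution of \eqref{pde}; see Section \ref{sec-limit}.

\begin{definition}
A probability measure on the Skorokhod space $D([s,T],\R^d)$, with canonical process $X$, solves the martingale problem from $(s,x)$ if $X_s=x$ almost surely and
\[
U(t,X_t)-\int_s^tf(u,X_u)\,\d u,\qquad s\le t\le T,
\]
is a martingale for all $f,\phi,U$ as in Definition \ref{def-cauchy}.
\end{definition}

\section{Main results}\label{sec-main}

\subsection{Heat kernel estimates}

\begin{theorem}\label{thm-main}
Assume \eqref{A} and let $\|b\|_\cE\le M$. For every $(s,x)$, the martingale problem has a unique solution $\P_{s,x}$. It is the weak limit of the laws associated with $S_mb$, and with any regular drifts converging to $b$ in $\cE$.

The canonical process is Markov. It has a transition density $\Gamma(s,t,x,y)$, continuous in $(x,y)$ and $C^1$ in $x$. There is $C=C(\Theta,M)$ such that, for $0\le s<t\le T$, $h=t-s$, $x,x',y,y'\in\R^d$, $n\in\{0,1\}$ and $\rho\in(0,\delta]$,
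\begin{align}
C^{-1}\bar g_h(y-x)\le\Gamma(s,t,x,y)&\le C\bar g_h(y-x),\label{e1}\\
|\Gamma(s,t,x,y)-g_h(y-x)|&\le Ch^{\delta/\alpha}\bar g_h(y-x),\label{e2}\\
|\nabla_x\Gamma(s,t,x,y)|&\le Ch^{-1/\alpha}\bar g_h(y-x),\label{e3}\\
|\nabla_x^n\Gamma(s,t,x,y)-\nabla_x^n\Gamma(s,t,x,y')|&\le C\frac{|y-y'|^\rho}{h^{(n+\rho)/\alpha}}\big(\bar g_h(y-x)+\bar g_h(y'-x)\big),\label{e4}\\
|\nabla_x\Gamma(s,t,x,y)-\nabla_x\Gamma(s,t,x',y)|&\le C\frac{|x-x'|^\rho}{h^{(1+\rho)/\alpha}}\big(\bar g_h(y-x)+\bar g_h(y-x')\big).\label{e5}
\end{align}
\end{theorem}

\begin{remark}
Under \eqref{GR}, the solution considered in \cite{CdRM22,Fit23} is the weak limit of the laws for smooth drifts which converge in a slightly larger space. That space is still admissible, so their solution is $\P_{s,x}$. In that range $\delta>(\delta-\beta)/2$, so \eqref{e4} also improves the H\"older estimates of \cite{Fit23}.
\end{remark}

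The proof has three steps.
\begin{itemize}
\item We normalize by the stable density, as in \cite{Fit23}. Condition \eqref{GR} is needed there to multiply $b$ by a H\"older function. We also keep track of the higher regularity of the solution in local $L^p$ norms, and estimate the resonant part of the product with halved integrability exponents, as is done for Brownian noise in \cite{ZZ17,HZ23}. The Fefferman--Stein inequality gives the endpoint $q=2$.
\item During a time $\tau$, the drift changes the evolution of the profile $g_\tau$ by a factor $1+O(\tau^{\delta/\alpha})$. By positivity these factors multiply over dyadic scales. This gives both bounds in \eqref{e1} without solving any equation with Dirac initial data.
\item The other estimates follow from smoothing on the first and last parts of $[s,t]$.
\end{itemize}

\subsection{Optimality}

For $\eps>0$, let $\cB_\eps$ be the set of drifts $b\in C_b^\infty([0,T]\times\R^d)$ with $\|b\|_\cE\le\eps$. Each has a continuous transition density $\Gamma^b$, for instance by Theorem \ref{thm-main} applied with $p=q=r=\infty$ and $\beta$ close to $0$.

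\begin{theorem}\label{thm-sharp}
Let $\beta<0$, $p,q,r\in[1,\infty]$ and $\eps>0$.
\begin{enumerate}
\item[(i)] If \eqref{A} fails, then
\[
\sup_{b\in\cB_\eps,\,y\in\R^d}\frac{\Gamma^b(0,T,0,y)}{\bar g_T(y)}=\infty\qquad\text{and}\qquad\inf_{b\in\cB_\eps,\,y\in\R^d}\frac{\Gamma^b(0,T,0,y)}{\bar g_T(y)}=0 .
\]
\item[(ii)] If \eqref{A} holds and $\rho>\delta$, then
\[
\sup_{b\in\cB_\eps,\,y\ne0}\frac{|\Gamma^b(0,T,0,y)-\Gamma^b(0,T,0,0)|}{|y|^\rho}=\infty .
\]
\end{enumerate}
\end{theorem}

Thus each of the two inequalities in \eqref{e1}, with a constant depending only on the size of the drift, is equivalent to \eqref{A}. The statement concerns the whole space $\cE$. It does not exclude bounds for drifts with extra structure. In particular our counterexamples depend on time, so they do not classify autonomous drifts.

\subsection{Dynamics}

Throughout the admissible range, the martingale solution solves \eqref{sde} with a drift term defined by approximation, in the manner of \cite{BC01,ZZ17}. The Young integral formulation discussed in \cite{Fit23} requires a condition stronger than \eqref{GR}.

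\begin{propo}\label{prop-dyn}
In the setting of Theorem \ref{thm-main}, the limit $A_t=\lim_m\int_0^tS_mb(u,X_u)\d u$ exists in $L^2(\P_{0,x})$, and
\[
\|A_t-A_s\|_{L^2}\le C(t-s)^{(1+\delta)/\alpha}.
\]
The process $A$ has a continuous modification, and $X_t-x-A_t$ is a L\'evy process with the law of $Z$ in the completed canonical filtration.
\end{propo}

\section{Technical results in weighted Besov spaces}\label{sec-tech}

Since $Z$ is self-similar and dilations are bounded on Besov spaces, we take $T=1$ from now on. In Sections \ref{sec-tech}--\ref{sec-limit} and \ref{sec-proofs} we assume \eqref{A}. It implies $0<\delta<\alpha-1<1$ and $r>2$.

We may also assume $p\ge2$ and $q\ge2$, so that $q=2$ when $\eta=0$. Indeed, $\B^\beta_{p,q}\subset\B^\beta_{p,2}$ for $q\le2$. If $p<2$, then $\delta>0$ forces $d=1$, and $\B^\beta_{p,q}\subset\B^{\beta'}_{2,q}$ with $\beta'=\beta-\frac1p+\frac12$. This change preserves $\delta$. Moreover $\beta'>\frac32-\alpha$, so the new value of $\eta$ exceeds $2-\alpha>0$.

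Finally, let $r_0=r$ if $r<\infty$ and $r_0=2\alpha/\delta$ otherwise. Then
\begin{equation}\label{r0}
2<r_0<\infty,\qquad r_0\le r,\qquad\delta_0:=\alpha-1+\beta-\frac dp-\frac\alpha{r_0}\ge\frac\delta2 .
\end{equation}

\subsection{Derivatives and scaling}

\begin{lemma}\label{lem-der}
For each $n\ge0$ there is $C_n$ such that $|\nabla^ng_t|\le C_nt^{-n/\alpha}\bar g_t$ for all $t>0$.
\end{lemma}

If $X$ solves \eqref{sde} with a regular drift on $[s,s+\tau]\subset[0,1]$, then $\tau^{-1/\alpha}X_{s+\tau t}$ solves the same equation on $[0,1]$ with drift
\[
b^{s,\tau}(t,x):=\tau^{1-1/\alpha}b(s+\tau t,\tau^{1/\alpha}x).
\]

\begin{lemma}\label{lem-scale}
For $[s,s+\tau]\subset[0,1]$, we have $\|b^{s,\tau}\|_\cE\lesssim\tau^{\delta/\alpha}\|b\|_\cE$.
\end{lemma}

\subsection{Weighted norms and the product estimate}

A \emph{weight} is a bounded function $w=\bar g_1*\mu$, where $\mu$ is a nonzero positive measure. The constant $1$ is a weight. Every weight satisfies
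\begin{equation}\label{weight}
w(y)\le(1+|x-y|)^{d+\alpha}w(x),\qquad \bar g_1*w\lesssim w,\qquad P_tw\lesssim w\quad(0\le t\le1).
\end{equation}
No constant below depends on the choice of weight. For $\ell\in[1,\infty]$, put
\[
\|f\|_{\ell,w}:=\sup_{z\in\R^d}w(z)^{-1}\|f\|_{L^\ell(B(z,1))}.
\]
Up to constants these norms increase with $\ell$, and $\|f\|_{\infty,w}\asymp\|f/w\|_\infty$. H\"older's inequality gives $\|f_1f_2\|_{\ell,w}\le\|f_1\|_{L^{\ell_1}}\|f_2\|_{\ell_2,w}$ when $1/\ell=1/\ell_1+1/\ell_2$.

\begin{lemma}\label{lem-block}
Let $1\le\ell_1\le\ell_2\le\infty$, $j\ge0$, $n\in\{0,1\}$ and $t\in[0,1]$. The operators $S_j$ and $\Delta_j$ are bounded for $\|\cdot\|_{\ell_1,w}$, uniformly in $j$, and
\[
\|\nabla^nP_t\Delta_jf\|_{\ell_2,w}\lesssim2^{j(n+d/\ell_1-d/\ell_2)}(1+2^{j\alpha}t)^{-2}\|\Delta_jf\|_{\ell_1,w}.
\]
\end{lemma}

Let $\X_w$ be the Banach space of bounded Borel functions $v$ on $[0,1]\times\R^d$, scalar or vector valued and continuous in space, for which
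\[
\|v\|_{\X_w}:=\sup_{t,j}2^{j\delta}\|\Delta_jv(t)\|_{\infty,w}+\Big\|\,\big\|\big(2^{j(\alpha-1+\beta)}\|\Delta_jv(t)\|_{p,w}\big)_{j}\big\|_{\ell^q}\Big\|_{L^{r_0}([0,1])}<\infty .
\]
We write $\cG F(t):=\int_0^tP_{t-u}F(u)\d u$.

\begin{lemma}\label{lem-X}
For $t\in[0,1]$, $y,y'\in\R^d$ and $n\in\{0,1\}$:
\begin{enumerate}
\item[(a)] $|v(t,y)|\lesssim\|v\|_{\X_w}w(y)$ and $|v(t,y)-v(t,y')|\lesssim\|v\|_{\X_w}|y-y'|^\delta(w(y)+w(y'))$;
\item[(b)] $\|v\|_{\X_w}\lesssim\sup_u\big(\|v(u)\|_{\infty,w}+\|\nabla v(u)\|_{\infty,w}\big)$;
\item[(c)] $\|\nabla^n\cG F\|_{\X_w}\lesssim\sup_u\|F(u)\|_{\infty,w}$.
\end{enumerate}
\end{lemma}

For $b\in\cE$ and $v\in\X_w$, we define the product componentwise by Bony's decomposition \cite{BCD11}:
\begin{equation}\label{bony}
bv=F_1+F_2,\qquad F_1=\sum_k\big(S_{k-3}v\,\Delta_kb+S_{k-3}b\,\Delta_kv\big),\qquad F_2=\sum_{|k-l|\le2}\Delta_kb\,\Delta_lv .
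\end{equation}
When $b$ is regular, this is the usual product.

\begin{lemma}[Product estimate]\label{lem-key}
The series \eqref{bony} converge in $\mathcal S'$ for almost every $t$. For $n\in\{0,1\}$, the series $\nabla^n\cG(bv):=\sum_j\nabla^n\cG\Delta_j(bv)$ converges uniformly, and
\[
\|\nabla^n\cG(bv)\|_{\X_w}\lesssim\|b\|_\cE\|v\|_{\X_w}.
\]
\end{lemma}

\section{Uniform estimates for regular drifts}\label{sec-smooth}

In this section and the next, constants may also depend on $M$.

\begin{theorem}\label{thm-smooth}
If $b$ is regular and $\|b\|_\cE\le M$, then \eqref{sde} has a transition density with the properties \eqref{e1}--\eqref{e5}, where $C=C(\Theta,M)$.
\end{theorem}

\begin{proof}
\emph{Preliminaries.} Let $X_{s,t}(x)$ be the solution flow. After subtracting $Z_t-Z_s$, it solves an ODE. Thus $X_{s,t}$ is a smooth diffeomorphism. Its derivatives of order at least one, and those of its inverse $Y_{s,t}$, have deterministic bounds. Moreover
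\begin{equation}\label{flow}
|X_{s,t}(x)-x-(Z_t-Z_s)|\vee|Y_{s,t}(y)-y+(Z_t-Z_s)|\le\int_0^1\|b(u)\|_\infty\d u .
\end{equation}
The transition operator and its adjoint are the positive operators
\[
Q_{s,t}f(x)=\E f(X_{s,t}(x)),\qquad Q^*_{s,t}f(y)=\E\big[f(Y_{s,t}(y))\det\nabla Y_{s,t}(y)\big].
\]
For $f\in C_b^\infty$ they satisfy the classical Kolmogorov equations
\begin{align}
Q_{s,t}f&=P_{t-s}f+\int_s^tP_{u-s}\big(b(u)\cdot\nabla Q_{u,t}f\big)\d u,\label{back}\\
Q^*_{s,t}f&=P_{t-s}f-\int_s^tP_{t-u}\dv\big(b(u)Q^*_{s,u}f\big)\d u.\label{forw}
\end{align}
Let $\cC_w$ be the class of smooth $f$ with $\|\nabla^nf\|_{\infty,w}<\infty$ for every $n\ge0$. By \eqref{weight} and \eqref{flow}, both operators preserve $\cC_w$, with bounds uniform in $(s,t)$. These bounds depend on the derivatives of $b$. We use them only to know, through Lemma \ref{lem-X}(b), that the functions $v$ below belong to $\X_w$.

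We shall meet equations $v=v_0+Kv$, where
\[
Kv=-\dv\cG(bv)\qquad\text{or}\qquad Kv=\nabla\cG(\check b\cdot v),\qquad\check b(t):=b(1-t).
\]
By Lemmas \ref{lem-scale} and \ref{lem-key}, the operators built from $b^{s,\tau}$ have norm $\|K\|\lesssim\tau^{\delta/\alpha}$ on $\X_w$. Choose $h_0=h_0(\Theta,M)\in(0,1]$ such that $\|K\|\le\frac12$ for $\tau\le h_0$. For such $\tau$, any solution $v\in\X_w$ satisfies
\begin{equation}\label{absorb}
\|v\|_{\X_w}\le2\|v_0\|_{\X_w},\qquad\|v-v_0\|_{\X_w}\lesssim\tau^{\delta/\alpha}\|v_0\|_{\X_w}.
\end{equation}

\medskip
\emph{Step 1: one time scale.} We claim that there is $C_1=C_1(\Theta,M)$ such that, for $\tau\le h_0$, $[u,u+\tau]\subset[0,1]$ and $x\in\R^d$,
\begin{equation}\label{onestep}
\big|Q^*_{u,u+\tau}[g_\tau(\cdot-x)]-g_{2\tau}(\cdot-x)\big|\le C_1\tau^{\delta/\alpha}g_{2\tau}(\cdot-x).
\end{equation}
Rescale $[u,u+\tau]$ to $[0,1]$, and put $z=\tau^{-1/\alpha}x$ and $w=\bar g_1(\cdot-z)$. For the rescaled drift, let $v(t)=Q^*_{0,t}[g_1(\cdot-z)]$. By \eqref{forw}, $v=v_0+Kv$ with $v_0(t)=g_{1+t}(\cdot-z)$. Lemmas \ref{lem-der} and \ref{lem-X}(b) give $\|v_0\|_{\X_w}\lesssim1$. Hence \eqref{absorb} and Lemma \ref{lem-X}(a) give
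\[
|v(1)-g_2(\cdot-z)|\lesssim\tau^{\delta/\alpha}w\asymp\tau^{\delta/\alpha}g_2(\cdot-z),
\]
which is \eqref{onestep}.

\medskip
\emph{Step 2: two-sided bounds.} Let $h=t-s\le h_0$ and $\tau_k=2^{-k}h$. Set $\eps_k=C_1\tau_k^{\delta/\alpha}$ and $\eps(h)=\sum_{k\ge1}\eps_k\lesssim h^{\delta/\alpha}$. We decrease $h_0$ so that $\eps(h)\le\frac14$.

Apply \eqref{onestep} on $[s+\tau_k,s+2\tau_k]$ for $k=n,n-1,\dots,1$. Since the operators $Q^*$ preserve order,
\[
\prod_{k=1}^n(1-\eps_k)\,g_h(\cdot-x)\le Q^*_{s+\tau_n,t}[g_{\tau_n}(\cdot-x)]\le\prod_{k=1}^n(1+\eps_k)\,g_h(\cdot-x).
\]
Both products lie between $1-2\eps(h)$ and $1+2\eps(h)$. Integrate against a nonnegative $f\in C_b^\infty$. The middle term becomes $P_{\tau_n}Q_{s+\tau_n,t}f(x)$, which tends to $Q_{s,t}f(x)$ by \eqref{back}. Therefore
\begin{equation}\label{twosided}
(1-2\eps(h))P_hf\le Q_{s,t}f\le(1+2\eps(h))P_hf .
\end{equation}
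By duality and symmetry of $P_h$, the same holds for $Q^*_{s,t}f$. These are inequalities between measures, so they extend to all Borel $f\ge0$. Cutting an arbitrary interval into $N=\lceil1/h_0\rceil$ equal pieces, we get
\begin{equation}\label{chain}
2^{-N}P_{t-s}f\le Q_{s,t}f\le2^NP_{t-s}f,\qquad0\le s<t\le1,\quad f\ge0 .
\end{equation}

\medskip
\emph{Step 3: smoothing.} Let $\tau\le h_0$ and $Q=Q_{u,u+\tau}$. Let $W=\bar g_\tau*\mu$ be bounded, and let $f$ be Borel with $|f|\le W$. We claim that $Qf\in C^1$ and
\begin{gather}
|Qf|+|Q^*f|+\tau^{1/\alpha}|\nabla Qf|\lesssim W,\label{sm1}\\
|Q^*f(z)-Q^*f(z')|+\tau^{1/\alpha}|\nabla Qf(z)-\nabla Qf(z')|\lesssim\frac{|z-z'|^\delta}{\tau^{\delta/\alpha}}\big(W(z)+W(z')\big).\label{sm2}
\end{gather}
After rescaling, the time interval is $[0,1]$ and $W$ is a weight $w$. Suppose first that $f\in\cC_w$. By \eqref{twosided} and \eqref{weight}, the functions $m(t)=Q^*_{0,t}f$ and $U(t)=Q_{1-t,1}f$ satisfy $|m|+|U|\lesssim w$.

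Multiplying by $t$ removes the initial condition. Indeed, by Fubini's theorem, \eqref{forw} and \eqref{back} give
\[
\begin{aligned}
v&=\cG m-\dv\cG(bv)&&\text{for }v(t)=t\,m(t),\\
v&=\nabla\cG U+\nabla\cG(\check b\cdot v)&&\text{for }v(t)=t\,\nabla U(t).
\end{aligned}
\]
In both cases Lemma \ref{lem-X}(c) and \eqref{absorb} yield $\|v\|_{\X_w}\lesssim1$. Lemma \ref{lem-X}(a) at $t=1$ proves the claim.

For general $f$, convolve with mollifiers supported in the unit ball. This gives $f_k\in\cC_w$ with $|f_k|\lesssim w$ and $f_k\to f$ almost everywhere. By \eqref{twosided}, $Qf_k\to Qf$ and $Q^*f_k\to Q^*f$ pointwise. The bounds pass to the limit, by Arzel\`a--Ascoli for the gradients.

\medskip
\emph{Step 4: the density.} Fix $s<t$ and put $h=t-s$, $\tau=h_0h/3$, $s'=s+\tau$ and $t'=t-\tau$. Then $\tau\asymp h\asymp t'-s'$. For bounded Borel $\phi$, \eqref{chain} gives $|Q_{s',t'}\phi|\lesssim\bar g_\tau*|\phi|$. Apply Step 3 to $Q_{s,s'}$ with $W=\bar g_\tau*|\phi|$. We find that each of the following linear forms satisfies $|\Lambda\phi|\lesssim\int W_\Lambda|\phi|$:
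\[
\begin{aligned}
\Lambda\phi&=Q_{s,t'}\phi(x),&W_\Lambda&=\bar g_\tau(\cdot-x),\\
\Lambda\phi&=\partial_iQ_{s,t'}\phi(x),&W_\Lambda&=\tau^{-1/\alpha}\bar g_\tau(\cdot-x),\\
\Lambda\phi&=\partial_iQ_{s,t'}\phi(x)-\partial_iQ_{s,t'}\phi(x'),\qquad&W_\Lambda&=\frac{|x-x'|^\delta}{\tau^{(1+\delta)/\alpha}}\big(\bar g_\tau(\cdot-x)+\bar g_\tau(\cdot-x')\big).
\end{aligned}
\]
So $\Lambda\phi=\int f_\Lambda\phi$ for some $f_\Lambda$ with $|f_\Lambda|\lesssim W_\Lambda$, and
\[
\Lambda(Q_{t',t}\phi)=\int\phi\;Q^*_{t',t}f_\Lambda .
\]
By Step 3, $Q^*_{t',t}f_\Lambda$ is continuous and satisfies \eqref{sm1}--\eqref{sm2} with $W=W_\Lambda$.

For the first form, call this function $\Gamma(x,\cdot)$. It is the density of $X_{s,t}(x)$. For the second form, call it $\Gamma_i(x,\cdot)$. By linearity, the third form gives $\Gamma_i(x,\cdot)-\Gamma_i(x',\cdot)$. In particular $\Gamma_i$ is jointly continuous. Testing against $\phi$ shows that
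\[
\Gamma(x+ae_i,y)-\Gamma(x,y)=\int_0^a\Gamma_i(x+a'e_i,y)\,\d a' ,
\]
so $\Gamma_i=\partial_{x_i}\Gamma$. We have proved \eqref{e3}, and \eqref{e4}--\eqref{e5} for $\rho=\delta$.

Estimate \eqref{e1} follows from \eqref{chain}. Estimate \eqref{e2} follows from \eqref{twosided} if $h\le h_0$, and from \eqref{e1} otherwise. For $\rho<\delta$, use the case $\rho=\delta$ when the spatial increment is at most $h^{1/\alpha}$, and \eqref{e1} or \eqref{e3} when it is larger.
\end{proof}

\section{From regular to distributional drifts}\label{sec-limit}

We now prove Theorem \ref{thm-main} and Proposition \ref{prop-dyn}. Let $\beta_1=\beta$ if $\eta=0$, and take $\beta_1$ slightly smaller than $\beta$ otherwise. Let $r_1=r$ if $r<\infty$, and take $r_1$ large and finite otherwise. Then
\[
\cE_1:=L^{r_1}([0,1],\B^{\beta_1}_{p,2})
\]
is admissible and contains $\cE$ continuously. By dominated convergence, $S_mb\to b$ in $\cE_1$, and $\|S_mb\|_\cE\lesssim\|b\|_\cE$.

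Let $(b^m)$ be any sequence of regular drifts which is bounded in $\cE$ and converges to $b$ in $\cE_1$. This covers both kinds of approximation in Theorem \ref{thm-main}. We denote by $\P^m$ and $\Gamma^m$ the corresponding laws and densities.

\paragraph{The Cauchy problem.} Let $\X$ be the space $\X_w$ with $w=1$, built from the parameters of $\cE_1$. Let $K_bv=\nabla\cG(\check b\cdot v)$, where a check again denotes time reversal.

We show that $I-K_b$ is invertible on $\X$. Since $r_1<\infty$, Lemma \ref{lem-key} lets us cut $[0,1]$ into consecutive intervals $I_1,\dots,I_N$ such that $K_iv:=\nabla\cG(\mathbf 1_{I_i}\check b\cdot v)$ has norm at most $\frac12$. For $i<j$, the function $K_jv$ vanishes on $I_i$, so $K_iK_j=0$. Hence
\[
I-K_b=(I-K_1)(I-K_2)\cdots(I-K_N),
\]
and every factor is invertible.

The solution $U^m$ of \eqref{pde} with drift $b^m$ satisfies
\begin{equation}\label{mild}
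\check U^m(t)=P_t\phi-\cG\check f(t)+\cG(\check b^m\cdot\nabla\check U^m)(t).
\end{equation}
Thus $(I-K_{b^m})\nabla\check U^m=\nabla P_\cdot\phi-\nabla\cG\check f$, which belongs to $\X$. By Lemma \ref{lem-key}, $K_{b^m}\to K_b$ in operator norm. So $\nabla\check U^m$ converges in $\X$, and by \eqref{mild} $U^m$ converges uniformly. The limit $U$ is bounded and continuous. It is the unique solution of \eqref{mild} with drift $b$ such that $\nabla\check U\in\X$. In particular it does not depend on the sequence $(b^m)$.

\paragraph{Tightness and existence.} Extend the drifts by zero after time $1$. By Theorem \ref{thm-smooth} and the strong Markov property, for every bounded stopping time $\tau\ge s$, every $h\le1$ and every $a>0$,
\[
\P^m(|X_{\tau+h}-X_\tau|>a)\lesssim ha^{-\alpha}.
\]
The time marginals are tight by \eqref{e1}. Aldous's criterion \cite{Ald78} gives tightness of $(\P^m)$, and the same bound shows that limit points have no fixed time of discontinuity. Under $\P^m$, the process $U^m(t,X_t)-\int_s^tf(u,X_u)\d u$ is a bounded martingale. Since $U^m\to U$ uniformly, every limit point solves the martingale problem.

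\paragraph{Uniqueness.} Let $s=t_1\le\dots\le t_n\le1$, and let $\Psi$ be a bounded function of $(X_{t_1},\dots,X_{t_n})$. Any solution satisfies
\[
\E\Big[\Psi\Big(\phi(X_1)-\int_{t_n}^1f(u,X_u)\d u\Big)\Big]=\E\big[\Psi\,U(t_n,X_{t_n})\big].
\]
If two solutions give the same law to $(X_{t_1},\dots,X_{t_n})$, then the left sides agree for all $f$ and $\phi$. By right continuity of the paths, they give the same law to $(X_{t_1},\dots,X_{t_n},X_t)$ for every $t\in[t_n,1]$. By induction the two solutions coincide. Consequently $\P^m$ converges weakly to the unique solution $\P_{s,x}$.

\paragraph{Convergence of the densities.} Fix $s<t$. By Theorem \ref{thm-smooth} and Arzel\`a--Ascoli, the pairs $(\Gamma^m,\nabla_x\Gamma^m)(s,t,\cdot,\cdot)$ are relatively compact for locally uniform convergence. For any limit point $\Gamma$, the function $\Gamma(s,t,x,\cdot)$ is the continuous density of $X_t$ under $\P_{s,x}$. So the whole sequence converges. Taking $b^m=S_mb$ gives \eqref{e1}--\eqref{e5}. By \eqref{e1} and dominated convergence, the finite-dimensional laws of $\P_{s,x}$ are those of a Markov process with transition density $\Gamma$. This proves Theorem \ref{thm-main}.\qed

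\begin{proof}[Proof of Proposition \ref{prop-dyn}]
Take $b^m=S_mb$. We first show that, for regular $f$ and uniformly in $m$,
\begin{equation}\label{krylov}
\Big\|\int_s^tf(u,X_u)\d u\Big\|_{L^2(\P^m)}\lesssim(t-s)^{(1+\delta)/\alpha}\|f\|_\cE .
\end{equation}
It suffices to treat $\tau=t-s\le h_0$. After rescaling, the integral is $\tau^{1/\alpha}\int_0^1f^{s,\tau}(u,X_u)\d u$. By Lemma \ref{lem-scale}, we are reduced to the interval $[0,1]$ and a regular drift $b$ for which \eqref{absorb} holds.

Let $U(t)=\int_t^1Q_{t,u}f(u)\d u$, so that $\check U=\cG\check f+\cG(\check b\cdot\nabla\check U)$. Apply Lemma \ref{lem-key} with $w=1$ to the products $\check f\cdot1$ and $\check b\cdot\nabla\check U$. With \eqref{absorb}, this gives $\|U\|_\infty+\|\nabla U\|_\infty\lesssim\|f\|_\cE$. By It\^o's formula,
\[
\int_0^1f(u,X_u)\d u=U(0,X_0)+\int_0^1\!\!\int\big(U(u,X_{u-}+z)-U(u,X_{u-})\big)\widetilde N(\d u,\d z),
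\]
where $\widetilde N$ is the compensated jump measure of $Z$. As $\int(1\wedge|z|^2)\nu(\d z)<\infty$, we obtain \eqref{krylov}.

The integral in \eqref{krylov} is a bounded continuous function of the path. So \eqref{krylov} also holds under $\P_{0,x}$, as does its analogue for $\cE_1$. The latter shows that $A^k_t:=\int_0^tb^k(u,X_u)\d u$ is Cauchy in $L^2(\P_{0,x})$. The former gives the increment bound. Since $2(1+\delta)/\alpha>1$, Kolmogorov's criterion gives a continuous modification.

Let $\Psi$ be a continuous function of finitely many $X_u$, $u\le s$, with $|\Psi|\le1$. Under $\P^m$, the process $X-x-A^m$ is the driving noise. Hence
\[
\Big|\E^m\big[\Psi\,e^{i\xi\cdot(X_t-X_s-A^k_t+A^k_s)}\big]-e^{-(t-s)\psi(\xi)}\E^m\Psi\Big|\lesssim|\xi|\,\|b^m-b^k\|_{\cE_1}.
\]
Letting $m\to\infty$ and then $k\to\infty$ proves the last assertion.
\end{proof}

\section{Counterexamples}\label{sec-counter}

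In this section $\beta<0$ and $p,q,r\in[1,\infty]$ are arbitrary. Part (i) of Theorem \ref{thm-sharp} follows from Propositions \ref{prop-conc} and \ref{prop-osc}. Part (ii) is proved at the end of Subsection \ref{sub-conc}. We write $Q^b$ to display the drift.

\subsection{Concentration at a point}\label{sub-conc}

Let $\chi\in C_c^\infty((0,1))$ be nonnegative and nonzero. Let $\widehat\Phi$ be smooth, even, nonnegative, nonzero, and supported in $\{1\le|\xi|\le2\}$. Set $B(t,x)=\chi(t)\nabla\Phi(x)$. For $|a|\le1$, put $m_a(t)=(Q^{aB}_{0,t})^*1>0$.

Liouville's formula for $\det\nabla Y_{0,t}$ gives $\|m_a-1\|_\infty=O(|a|)$. Insert this into \eqref{forw}, and use $\|\dv\cG F\|_\infty\lesssim\|F\|_\infty$. We obtain, uniformly in $y$,
\begin{equation}\label{ma}
m_a(1,y)=1+aH(y)+O(a^2),\qquad\widehat H(\xi)=|\xi|^2\widehat\Phi(\xi)\int_0^1\chi(t)e^{-(1-t)\psi(\xi)}\d t .
\end{equation}
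In particular $H(0)>0$, and $H$ vanishes at infinity. For $\tau\in(0,1)$, define
\[
B_\tau(t,x)=\tau^{1/\alpha-1}B\Big(\frac{t-1+\tau}\tau,\frac x{\tau^{1/\alpha}}\Big).
\]
Its time support is a compact subset of $(1-\tau,1)$. Its spatial spectrum meets a bounded number of dyadic blocks, all with $2^j\asymp\tau^{-1/\alpha}$. Hence
\begin{equation}\label{Btau}
\|B_\tau\|_\cE\lesssim\tau^{\frac1\alpha-1+\frac1r+\frac1\alpha(\frac dp-\beta)}=\tau^{-\delta/\alpha}.
\end{equation}

Let $b_0\in C_b^\infty$ vanish for $t\ge t_0$, where $t_0<1$. We claim that, as $\tau\to0$ and uniformly in $|a|\le1$,
\begin{equation}\label{zoom}
\Gamma^{b_0+aB_\tau}(0,1,0,\tau^{1/\alpha}y)=\Gamma^{b_0}(0,1,0,0)\,m_a(1,y)+O\big(\tau^{1/\alpha}(1+|y|)\big),
\end{equation}
with a constant depending on $t_0$. For $t>t_0$, the function $n(t,\cdot)=\Gamma^{b_0}(0,t,0,\cdot)$ is the convolution of $g_{t-t_0}$ with a probability measure. So it is positive, and Lipschitz in $(t,y)$ for $t$ near $1$. By scaling, the left side of \eqref{zoom} equals
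\[
(Q^{aB}_{0,1})^*\big[n(1-\tau,\tau^{1/\alpha}\,\cdot)\big](y).
\]
Now $n(1-\tau,\tau^{1/\alpha}z)=n(1,0)+O(\tau^{1/\alpha}(1+|z|))$. Moreover $(Q^{aB}_{0,1})^*[1+|\cdot|](y)=O(1+|y|)$, by \eqref{flow} and $\E|Z_1|<\infty$. This proves \eqref{zoom}.

\begin{propo}\label{prop-conc}
Let $\delta\le0$ and $\eps>0$. There are drifts $b_k\in\cB_\eps$ such that $\log\Gamma^{b_k}(0,1,0,0)$ is unbounded above and below. There is also a single drift $b$, with $\|b\|_\cE\le\eps$ and $b\in C_b^\infty([0,t]\times\R^d)$ for all $t<1$, such that
\[
\liminf_{t\uparrow1}\Gamma^b(0,t,0,0)=0,\qquad\limsup_{t\uparrow1}\Gamma^b(0,t,0,0)=\infty .
\]
\end{propo}

\begin{proof}
Let $|a_k|=1/(k+L)$, with $L$ large. By \eqref{ma}, $\log m_{a_k}(1,0)=a_kH(0)+O(a_k^2)$. Choosing the signs of $a_k$ in long blocks, we make the partial sums of $\sum_k\log m_{a_k}(1,0)$ unbounded above and below.

Set $b_0=0$ and $b_k=b_{k-1}+a_kB_{\tau_k}$. By \eqref{zoom}, we can choose $\tau_k\le2^{-k}$ so small that $b_{k-1}$ vanishes on $[1-\tau_k,1]$ and
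\begin{gather*}
\big|\log\Gamma^{b_k}(0,1,0,0)-\log\Gamma^{b_{k-1}}(0,1,0,0)-\log m_{a_k}(1,0)\big|\le2^{-k},\\
\big|\log\Gamma^{b_{k-1}}(0,1-\tau_k,0,0)-\log\Gamma^{b_{k-1}}(0,1,0,0)\big|\le1 .
\end{gather*}
The first inequality gives the assertion on $\Gamma^{b_k}$. The drift $b=\sum_ka_kB_{\tau_k}$ equals $b_{k-1}$ on $[0,1-\tau_k]$, so the second gives the assertion on $\Gamma^b$.

The summands have disjoint time supports. By \eqref{Btau},
\[
\|b_k\|_\cE\le\|b\|_\cE\lesssim\big\|(a_l\tau_l^{-\delta/\alpha})_l\big\|_{\ell^r}.
\]
If $r>1$, this tends to $0$ as $L\to\infty$, because $\delta\le0$. If $r=1$, then $\delta<0$, and the same conclusion follows from $\tau_l\le2^{-l}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sharp}(ii)]
By \eqref{Btau}, the drift $b=aB_\tau$ with $a=c\tau^{\delta/\alpha}$ lies in $\cB_\eps$ for a small fixed $c>0$. Choose $y_0$ with $H(y_0)\ne H(0)$. By \eqref{zoom} with $b_0=0$, and \eqref{ma},
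\[
\Gamma^b(0,1,0,\tau^{1/\alpha}y_0)-\Gamma^b(0,1,0,0)=g_1(0)\,a\,\big(H(y_0)-H(0)\big)+O(a^2+\tau^{1/\alpha}).
\]
Since $0<\delta<1$, this has exact order $\tau^{\delta/\alpha}$. Divide by $\tau^{\rho/\alpha}$ and let $\tau\to0$.
\end{proof}

\subsection{Fast travelling waves}

A fast wave with zero mean can produce a macroscopic drift. For diffusions this is known as stochastic Stokes' drift \cite{JL98}. The ambiguity of the resonant product that lies behind it is also the source of the non-uniqueness in \cite{KP23}. We compute the effect by the perturbed test function method \cite{Ev89}.

Let $\sigma=(\alpha-1)/2\in(0,\frac12)$. Given $\chi\in C_c^\infty(\R^d)$, a unit vector $e$, a sign $\varsigma=\pm1$ and $\lambda\ge1$, put
\[
\omega=\lambda^\alpha\psi(e),\qquad\theta=\lambda e\cdot x-\varsigma\omega t,\qquad V_\lambda(t,x)=\lambda^\sigma\chi(x)\cos\theta\;e,\qquad\bar V=\frac{\varsigma\chi^2}{4\psi(e)}\,e .
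\]

\begin{lemma}\label{lem-wave}
For every drift $b_0\in C_b^\infty([0,1]\times\R^d)$ and every $\phi\in C_b^\infty$, we have $Q^{b_0+V_\lambda}_{0,1}\phi\to Q^{b_0+\bar V}_{0,1}\phi$ uniformly as $\lambda\to\infty$.
\end{lemma}

\begin{proof}
All error terms below are uniform in $(t,x)$, with constants independent of $\lambda$. Let $U(t)=Q^{b_0+\bar V}_{t,1}\phi$ and $J=\chi\,\partial_eU$. The functions $U$ and $\partial_tU$ have bounded spatial derivatives of all orders.

The formula for $\psi$ gives $|\psi(\zeta+\xi)-\psi(\zeta)|\lesssim|\xi|(|\zeta|+|\xi|)^{\alpha-1}$. By Fourier inversion, for $F\in\{J,\chi J\}$ and $n\in\{1,2\}$,
\begin{equation}\label{symbol}
(\partial_t+\cL)(Fe^{in\theta})=-(n^\alpha+in\varsigma)\,\omega\,Fe^{in\theta}+O(\lambda^{\alpha-1}).
\end{equation}
Define the correctors
\[
U_1=\frac{\lambda^\sigma J}{2\omega}(\cos\theta+\varsigma\sin\theta),\qquad U_2=\frac{\chi J}{4\psi(e)\omega}\,\mathrm{Re}\,\frac{(\varsigma+i)e^{2i\theta}}{2^\alpha+2i\varsigma},
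\]
and let $R=\frac{\chi J}{4\psi(e)}(\varsigma\cos2\theta-\sin2\theta)$. Using \eqref{symbol} and $2\sigma+1=\alpha$, we compute
\begin{align*}
(\partial_t+\cL)U_1&=-V_\lambda\cdot\nabla U+O(\lambda^{\sigma-1}),\\
V_\lambda\cdot\nabla U_1&=\frac{\chi J}{2\psi(e)}\cos\theta\,(\varsigma\cos\theta-\sin\theta)+O(\lambda^{-1})=\bar V\cdot\nabla U+R+O(\lambda^{-1}),\\
(\partial_t+\cL)U_2&=-R+O(\lambda^{-1}).
\end{align*}
Also $\nabla U_1=O(\lambda^{-\sigma})$ and $\nabla U_2=O(\lambda^{-2\sigma})$. Since $(\partial_t+\cL+b_0\cdot\nabla)U=-\bar V\cdot\nabla U$, we conclude that
\[
\big(\partial_t+\cL+(b_0+V_\lambda)\cdot\nabla\big)(U+U_1+U_2)=O(\lambda^{-\sigma}).
\]
As $U_1$ and $U_2$ tend to zero uniformly, It\^o's formula gives the result.
\end{proof}

Let $\mu^b$ be the law of $X_1$ for the drift $b$, starting from $X_0=0$.

\begin{propo}\label{prop-osc}
Assume that $\eta<0$, or that $\eta=0$ and $q>2$. For every $\eps>0$, the weak closure of $\{\mu^b:b\in\cB_\eps\}$ contains $\mu^c$ for every $c\in C_c^\infty(\R^d,\R^d)$. It also contains the Dirac mass at $0$. Consequently, neither bound in \eqref{e1} holds uniformly on $\cB_\eps$.
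\end{propo}

\begin{proof}
If $\eta<0$, then $\B^{-\sigma}_{p,\infty}\subset\B^\beta_{p,q}$. So it suffices to treat $\beta=-\sigma$, $q>2$ and $r=\infty$.

Let $\lambda=2^n$ with $n\ge1$, and let $F=\chi e^{i\lambda e\cdot x}$. For $j\ge n$, we use $\|\Delta_jF\|_{L^p}\lesssim2^{-j}\|\nabla F\|_{L^p}$. For $j<n$, we use Bernstein's inequality and the identity $i\lambda F=\partial_eF-(\partial_e\chi)e^{i\lambda e\cdot x}$. In both cases $\|\Delta_jF\|_{L^p}\le C_\chi2^{-|n-j|}$. Hence
\begin{equation}\label{envelope}
2^{-j\sigma}\|\Delta_jV_{2^n}(t)\|_{L^p}\le C_\chi2^{-|n-j|/2}.
\end{equation}

Choose $\zeta\in C_c^\infty$ equal to $1$ on the support of $c$. Each component of $c$ can be written as $c_i=\frac14[(c_i+\zeta)^2-(c_i-\zeta)^2]$. So $c$ is a sum of $2d$ fields of the form $\bar V$. Replace each of the $2d$ profiles $\chi$ by $N^{-1/2}\chi$ and repeat it $N$ times. This gives $L=2dN$ waves $V^{(k)}$ with $\sum_k\bar V^{(k)}=c$.

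For $n_1<\dots<n_L$, let $b=\sum_kV^{(k)}_{2^{n_k}}$. By \eqref{envelope} and Young's inequality for sequences,
\[
\|b\|_\cE\le C_c\,N^{1/q-1/2},
\]
uniformly in the $n_k$. Fix $N$ so large that $b\in\cB_\eps$. Now let $n_L\to\infty$, then $n_{L-1}\to\infty$, and so on. At each stage Lemma \ref{lem-wave} applies, with $b_0$ the sum of the remaining waves and of the fields $\bar V^{(k)}$ already produced. The iterated weak limit is $\mu^c$, which therefore lies in the closure.

Next take $c(x)=-ax$ on a ball whose radius tends to infinity. Then $\mu^c$ converges to the law of $\int_0^1e^{-a(1-u)}\d Z_u$. As $a\to\infty$, this law converges to the Dirac mass at $0$. Finally, the inequalities $\mu\le C\bar g_1(y)\d y$ and $\mu\ge C^{-1}\bar g_1(y)\d y$ are preserved by weak limits, and the Dirac mass satisfies neither.
\end{proof}

\section{Proofs of the technical lemmas}\label{sec-proofs}

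\begin{proof}[Proof of Lemma \ref{lem-der}]
This bound is classical. We recall the argument because $\kappa$ is only measurable. By scaling, take $t=1$.

The function $\psi_0(\xi)=\int_{|z|\le1}(1-\cos\xi\cdot z)\nu(\d z)$ is smooth, has derivatives of polynomial growth, and satisfies $\psi_0\ge c|\xi|^\alpha-C$. So the small-jump part of $Z_1$ has a Schwartz density $g^0$. The remaining part is an independent compound Poisson variable, whose jump measure $\nu_1$ has density at most $C\bar g_1$. Since $\bar g_1*\bar g_1\lesssim\bar g_1$,
\[
|\nabla^ng_1|\le\sum_{k\ge0}\frac1{k!}\,|\nabla^ng^0|*\nu_1^{*k}\le C_n\sum_{k\ge0}\frac{C^k}{k!}\,\bar g_1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-scale}]
Let $\lambda=\tau^{1/\alpha}\in(2^{-n-1},2^{-n}]$. The function $(\Delta_kf)(\lambda\,\cdot)$ has $L^p$ norm $\lambda^{-d/p}\|\Delta_kf\|_{L^p}$. For $j\ge1$, it contributes to $\Delta_j[f(\lambda\,\cdot)]$ only if $|k-n-j|\le3$. For $j=0$, it contributes only if $k\le n+3$, and
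\[
\sum_{k\le n+3}\|\Delta_kf\|_{L^p}\lesssim2^{-n\beta}\|f\|_{\B^\beta_{p,q}}
\]
because $\beta<0$. Thus $\|f(\lambda\,\cdot)\|_{\B^\beta_{p,q}}\lesssim\lambda^{\beta-d/p}\|f\|_{\B^\beta_{p,q}}$. The prefactor in $b^{s,\tau}$ and the change of time contribute $\tau^{1-1/\alpha-1/r}$. The total power of $\tau$ is $\delta/\alpha$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-block}]
We first prove that, for $0<\tau\le2$,
\begin{equation}\label{conv}
\big\|\bar g_\tau*|f|\big\|_{\ell_2,w}\lesssim\tau^{-\frac d\alpha(\frac1{\ell_1}-\frac1{\ell_2})}\|f\|_{\ell_1,w}.
\end{equation}
The convolution with $\bar g_\tau\mathbf 1_{B(0,1)}$ on $B(z,1)$ involves only the values of $f$ on $B(z,2)$. For this part, \eqref{conv} follows from Young's inequality, from $\|\bar g_\tau\|_{L^\ell}\lesssim\tau^{-\frac d\alpha(1-\frac1\ell)}$, and from \eqref{weight}. Outside $B(0,1)$ we have $\bar g_\tau\lesssim\bar g_1\lesssim\bar g_1*\mathbf 1_{B(0,1)}$. So the other part is bounded pointwise by a multiple of $\|f\|_{1,w}\,\bar g_1*w\lesssim\|f\|_{\ell_1,w}\,w$. This proves \eqref{conv}.

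If $k$ is a Schwartz function, then $|2^{jd}k(2^j\cdot)|\le C_k\,\bar g_{2^{-j\alpha}}$. With \eqref{conv}, this gives the boundedness of $S_j$ and $\Delta_j$.

Let $k_j$ be the kernel of $S_{j+1}-S_{j-2}$, so that $\Delta_jf=k_j*\Delta_jf$. We claim that
\[
|\nabla^nP_tk_j|\lesssim2^{jn}(1+2^{j\alpha}t)^{-2}\,\bar g_{t+2^{-j\alpha}} .
\]
If $2^{j\alpha}t\le4$, put the derivative on $k_j$. Otherwise $j\ge2$, and the spectrum of $k_j$ lies in an annulus. Then $k_j=2^{-4j}(\dv\nabla)^2[2^{jd}k(2^j\cdot)]$ for a fixed Schwartz function $k$. Putting all derivatives on $g_t$ and using Lemma \ref{lem-der}, we get the factor
\[
2^{-4j}t^{-(n+4)/\alpha}=2^{jn}(2^{j\alpha}t)^{-(n+4)/\alpha}\le2^{jn}(2^{j\alpha}t)^{-2}.
\]
This proves the claim. We conclude by \eqref{conv} with $\tau=t+2^{-j\alpha}$.
\end{proof}

We record a consequence. Let $\pi_j(t)=2^{j\alpha}(1+2^{j\alpha}t)^{-2}\mathbf 1_{t>0}$, so that $\|\pi_j\|_{L^\ell(\R)}\lesssim2^{j\alpha(1-1/\ell)}$. For $n\in\{0,1\}$ and $\ell_1\le\ell_2$, Lemma \ref{lem-block} gives
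\begin{equation}\label{green}
\|\Delta_j\nabla^n\cG F(t)\|_{\ell_2,w}\lesssim2^{j(1-\alpha+d/\ell_1-d/\ell_2)}\int_0^t\pi_j(t-u)\|\Delta_jF(u)\|_{\ell_1,w}\,\d u .
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem-X}]
(a) Let $\|v\|_{\X_w}=1$. By Lemma \ref{lem-block} at $t=0$, we have $|\Delta_jv|\lesssim2^{-j\delta}w$ and $|\nabla\Delta_jv|\lesssim2^{j(1-\delta)}w$. Summing over $j$ gives the first bound, which implies the second when $|y-y'|>1$. When $|y-y'|\le1$, use \eqref{weight} and
\[
\sum_j2^{-j\delta}\min(1,2^j|y-y'|)\lesssim|y-y'|^\delta .
\]

(b), (c) Since $\delta<\alpha-1$ and $\beta<0$,
\[
\|v\|_{\X_w}\lesssim\sup_{t,j}2^{j(\alpha-1)}\|\Delta_jv(t)\|_{\infty,w}.
\]
Part (c) now follows from \eqref{green} with $\ell_1=\ell_2=\infty$. For $j\ge1$, the kernel of $\Delta_j$ is $2^{-j}$ times the divergence of a rescaled Schwartz field. So \eqref{conv} gives $\|\Delta_jv\|_{\infty,w}\lesssim2^{-j}\|\nabla v\|_{\infty,w}$, and (b) follows.
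\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-key}]
Normalize $\|v\|_{\X_w}=1$ and put
\[
a_k(t)=2^{k\beta}\|\Delta_kb(t)\|_{L^p},\qquad c_k(t)=2^{k(\alpha-1+\beta)}\|\Delta_kv(t)\|_{p,w}.
\]
Let $a(t)$ and $c(t)$ be the $\ell^q$ norms of these sequences. Then $\|a\|_{L^{r_0}}\le\|a\|_{L^r}=\|b\|_\cE$ and $\|c\|_{L^{r_0}}\le1$.

\medskip
\emph{The paraproducts.} We have $\|S_{k-3}v\|_{\infty,w}\lesssim1$ and $\|\Delta_kv\|_{\infty,w}\le2^{-k\delta}$. Since $\beta<0$, we also have $\|S_{k-3}b\|_{L^p}\lesssim2^{-k\beta}a$. The $k$th term of $F_1$ has spectrum in $\{2^{k-2}\le|\xi|\le2^{k+2}\}$. So the series converges in $\mathcal S'$ when $a(t)<\infty$, and
\[
\|\Delta_jF_1(t)\|_{p,w}\lesssim2^{-j\beta}f_j(t),\qquad f_j:=\sum_{|k-j|\le3}(a_k+2^{-k\delta}a),\qquad\|(f_j(t))_j\|_{\ell^q}\lesssim a(t).
\]
Use \eqref{green} with $(\ell_1,\ell_2)=(p,\infty)$, and H\"older's inequality in time:
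\[
\|\Delta_j\nabla^n\cG F_1(t)\|_{\infty,w}\lesssim2^{j(1-\alpha+d/p-\beta+\alpha/r)}\|b\|_\cE=2^{-j\delta}\|b\|_\cE .
\]
With $(\ell_1,\ell_2)=(p,p)$ we get instead
\[
2^{j(\alpha-1+\beta)}\|\Delta_j\nabla^n\cG F_1(t)\|_{p,w}\lesssim(\pi_j*f_j)(t)\lesssim\mathcal Mf_j(t).
\]
Here $f_j$ is extended by zero and $\mathcal M$ is the Hardy--Littlewood maximal operator in time. The Fefferman--Stein inequality \cite{FS71} states that $(f_j)\mapsto(\mathcal Mf_j)$ is bounded on $L^{r_0}(\R;\ell^q)$ for $1<r_0<\infty$ and $1<q\le\infty$. Hence $\|\nabla^n\cG F_1\|_{\X_w}\lesssim\|b\|_\cE$.

\medskip
\emph{The resonant term.} Recall that $p\ge2$. For $|k-l|\le2$,
\[
\|\Delta_kb\,\Delta_lv\|_{p/2,w}\lesssim2^{-k\eta}a_kc_l .
\]
This product contributes to $\Delta_jF_2$ only if $k\ge j-4$. If $\eta>0$, we sum a geometric series. If $\eta=0$, then $q=2$ and we use the Cauchy--Schwarz inequality. In both cases $F_2(t)$ converges absolutely for $\|\cdot\|_{p/2,w}$ at almost every $t$, and
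\[
\|\Delta_jF_2(t)\|_{p/2,w}\lesssim2^{-j\eta}a(t)c(t),\qquad\|ac\|_{L^{r_0/2}}\le\|b\|_\cE .
\]
Use \eqref{green} with $(\ell_1,\ell_2)=(p/2,\infty)$, H\"older's inequality in time, and \eqref{r0}:
\[
\|\Delta_j\nabla^n\cG F_2(t)\|_{\infty,w}\lesssim2^{j(1-\alpha+2d/p-\eta+2\alpha/r_0)}\|b\|_\cE=2^{-2j\delta_0}\|b\|_\cE\le2^{-j\delta}\|b\|_\cE .
\]
Finally, use \eqref{green} with $(\ell_1,\ell_2)=(p/2,p)$, and Young's inequality in time from $L^{r_0/2}$ to $L^{r_0}$:
\[
\Big\|2^{j(\alpha-1+\beta)}\|\Delta_j\nabla^n\cG F_2(t)\|_{p,w}\Big\|_{L^{r_0}}\lesssim2^{j(\beta+d/p-\eta+\alpha/r_0)}\|b\|_\cE=2^{-j\delta_0}\|b\|_\cE .
\]
This is summable in $j$, so $\|\nabla^n\cG F_2\|_{\X_w}\lesssim\|b\|_\cE$. The two bounds in $\|\cdot\|_{\infty,w}$ also give the uniform convergence of the series over $j$.
\end{proof}

\end{document}
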